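\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ra}{\mathscr{R}_{\alpha}}

\begin{document}
\title[Eikonal equations on class A 2-tori]{A short construction of global viscosity solutions on class A Lorentzian 2-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Jin and Cui on the equation
$$g(\nabla u,\nabla u)=-1$$
on the Abelian cover of a class A Lorentzian 2-torus. Every timelike direction carries a viscosity solution with periodic gradient. It is unique if the direction is irrational. In a rational direction there are two cohomologically distinct solutions, unless periodic lines foliate the torus. We obtain the solutions as limits of distance functions from points on a parabola. One cut-and-paste lemma replaces both the classification of maximal lines and rays and the Lipschitz estimates for the time separation. We also recover the differentiability properties of the stable time separation.
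\end{abstract}
\maketitle

\section{Introduction and earlier work}

The study of minimal geodesics on surfaces goes back to Morse \cite{Mo} and Hedlund \cite{He}. On the 2-torus it was completed by Bangert \cite{Ba1,Ba2}, as part of Aubry--Mather theory. Schelling \cite{Sc} carried the theory of lines over to class A Lorentzian 2-tori, and Suhr \cite{Su1,Su2,Su3} treated higher dimensions. On this basis Jin and Cui \cite{JC} established a weak KAM theory for class A 2-tori. Our purpose is to prove their theorems directly.

Let $g$ be a smooth time-oriented Lorentzian metric on $\T^2=\R^2/\Z^2$. We use the same letter for its lift under $\pi:\R^2\to\T^2$. Causal curves are future-directed and piecewise smooth. We write $L^g$ for Lorentzian length, $J^+(q)$ for the causal future of $q\in\R^2$, and $d$ for the time separation of $(\R^2,g)$. Thus $d(q,q')$ is the supremum of the lengths of causal curves from $q$ to $q'$, and is $0$ if there are none.

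\begin{defn}
The torus $(\T^2,g)$ is of \emph{class A} if each of its points lies on a timelike loop and $(\R^2,g)$ is globally hyperbolic.
\end{defn}

\begin{defn}
A causal curve in $\R^2$ is a \emph{maximizer} if the length of each compact subarc equals the time separation of its ends. A \emph{ray} is a future inextendible maximizer with an initial point, and a \emph{line} is an inextendible maximizer. A future inextendible causal curve $\gamma$ has \emph{asymptotic direction} $\alpha$ if the vectors $\gamma(s')-\gamma(s)$, $s\le s'$, stay at bounded distance from the half line in $H_1(\T^2,\R)=\R^2$ with direction $\alpha$. The direction is \emph{rational} if this half line contains a nonzero integer vector. A line is \emph{periodic} if it is invariant under translation by the primitive such vector.
\end{defn}

On a class A torus the two families of null curves have asymptotic directions $m^-$ and $m^+$, which span the \emph{stable time cone}. The directions interior to this cone are called timelike and form an open arc $(m^-,m^+)$. For $\alpha\in(m^-,m^+)$, let $\Ra$ be the set of timelike rays with direction $\alpha$.

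The proof in \cite{JC} starts from Schelling's classification of lines and extends it to rays, following \cite{Ba2}. It then studies the Busemann functions of lines, using Suhr's a priori estimates for maximizers and for $d$ \cite{Su3} and a Hessian comparison theorem. In rational directions these functions have to be glued together. The sequel \cite{JPC}, on tori with poles, also rests on the results of Schelling and Suhr. Zhu, Wu and Cui \cite{ZWC} construct viscosity solutions on all globally hyperbolic spacetimes, without periodicity or a prescribed direction. Suhr \cite{Su2} constructs calibrations in a prescribed cohomology class.

We use none of these results. In suitable coordinates $(t,x)$ a timelike direction is a slope $\alpha$, and our solutions, for rational and irrational $\alpha$ alike, are
\begin{equation}\label{eq:b}
b^\pm(q)=\lim_{n\to\infty}\big[d(0,z_n^\pm)-d(q,z_n^\pm)\big],\qquad z_n^\pm=(n,\ \alpha n\pm\sqrt n).
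\end{equation}
An exchange argument (Lemma \ref{exchange}) shows that maximizers from $q$ to $z_n^\pm$ accumulate only on rays of slope $\alpha$. These rays cannot be null, which gives the a priori estimates. The term $\pm\sqrt n$ forces the limit to be the highest or the lowest such ray from $q$. This description is invariant under integer translations, so $\nabla b^\pm$ is periodic. Apart from textbook facts, the proofs of Theorems \ref{main1} and \ref{main2} quote only the existence of a closed 1-form with spacelike kernel \cite{Su1}, which serves to choose the coordinates.

Several of the ideas have a history. Cutting and pasting translates of curves, and the fact that disjoint gaps have bounded total width, are classical \cite{Mo,He,Ba1}. Extremal rays and one-sided limits of Busemann functions appear in the positive definite theory \cite{Ba2,Schr} and in last passage percolation \cite{GRS}. The ordering of gradients by rotation number is used for twist maps by Arnaud and Zavidovique \cite{AZ}. Deriving regularity from the timelike character of limit rays is the method of Eschenburg \cite{Es} and Galloway--Horta \cite{GH}. Our contribution is to combine Lemma \ref{exchange} with \eqref{eq:b} in a way that makes any structure theory of lines unnecessary.

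Section 2 states the results. Section 3 proves the exchange lemma, Section 4 constructs the extremal rays, and Section 5 constructs $b^\pm$. The two main theorems are proved in Section 6, and the application to the stable time separation in Section 7. The appendix lists the facts that we quote.

\section{Statement of the main results}

Let $\nabla$ be the gradient with respect to $g$. We consider on $\R^2$ the eikonal equation
\begin{equation}\label{eik}
g(\nabla u,\nabla u)=-1.\tag{$*$}
\end{equation}

\begin{defn}
For continuous $u$, let $\nabla^+u(q)$, respectively $\nabla^-u(q)$, be the set of gradients at $q$ of $C^1$ functions touching $u$ at $q$ from above, respectively from below. The function $u$ is a \emph{viscosity solution} of \eqref{eik} if, at every $q$, we have $g(W,W)\le-1$ for $W\in\nabla^+u(q)$ and $g(W,W)\ge-1$ for $W\in\nabla^-u(q)$.
\end{defn}

\begin{defn}
A function is \emph{locally semiconcave} if it is locally the sum of a concave function and a smooth one. A causal curve is \emph{calibrated} by a function $b$ if the increment of $b$ along each subarc equals the length of that subarc.
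\end{defn}

For a timelike ray $\zeta$ parametrized by proper time, calibration means that $b(\zeta(s))-b(\zeta(0))=s$ for all $s$. The following are Theorems 2.5 and 2.6 of \cite{JC}. In both, $(\T^2,g)$ is of class A and rays are parametrized by proper time. All rays in $\Ra$ are future complete (Corollary \ref{uniform}).

\begin{The}\label{main1}
For every $\alpha\in(m^-,m^+)$ there are a weakly closed 1-form $\omega_\alpha$ on $\T^2$ and a function $b_\alpha:\R^2\to\R$ with the following properties.
\begin{enumerate}
\item $db_\alpha=\pi^*\omega_\alpha$, and $b_\alpha$ is a viscosity solution of \eqref{eik}.
\item $b_\alpha$ is Lipschitz and locally semiconcave, hence twice differentiable almost everywhere.
\item $b_\alpha$ is differentiable at $q$ if and only if exactly one calibrated ray $\gamma_q\in\Ra$ starts at $q$, and then $\dot\gamma_q(0)=-\nabla b_\alpha(q)$. If $\zeta$ is any calibrated timelike ray and $s>0$, then $b_\alpha$ is differentiable at $\zeta(s)$ and $\dot\zeta(s)=-\nabla b_\alpha(\zeta(s))$.
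\item The set $\mathfrak C_\alpha$ of timelike rays calibrated by $b_\alpha$ is contained in $\Ra$.
\end{enumerate}
\end{The}

\begin{The}\label{main2}
Let $\alpha\in(m^-,m^+)$.
\begin{enumerate}
\item If $\alpha$ is irrational, then a function with the properties in Theorem \ref{main1} is unique up to an additive constant, and $\mathfrak C_\alpha=\Ra$.
\item If $\alpha$ is rational and the periodic lines with direction $\alpha$ do not foliate $\T^2$, then there are two such functions $b_\alpha^\pm$ whose forms satisfy $[\omega_\alpha^+]\ne[\omega_\alpha^-]$.
\end{enumerate}
\end{The}

We also obtain Theorem 2.9 of \cite{JC}, a Lorentzian counterpart of results of Mather \cite{Ma} and Bangert \cite{Ba2}. The stable time separation $\mathfrak l$ is recalled in Section 7.

\begin{The}\label{main3}
The curve $\mathfrak l^{-1}(1)$ is differentiable in every irrational timelike direction. It is differentiable in a rational timelike direction if and only if the periodic lines with that direction foliate $\T^2$.
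\end{The}

\section{An exchange lemma for maximizers}

We first choose coordinates. By Theorem \ref{form} there is a closed 1-form on $\T^2$ with spacelike kernel. This condition is open, so after perturbing and rescaling we may assume that the form has period group $\Z$ and is positive on future vectors. It is then the differential of a fibration $t:\T^2\to\R/\Z$ with connected fibres \cite{Ti}. This circle bundle is trivial because $\T^2$ is orientable. We obtain coordinates $(t,x)$ on $\T^2=\R^2/\Z^2$ in which $\partial_x$ is spacelike and $t$ increases to the future. On the cover they differ from the old coordinates by an element of $GL_2(\Z)$ and a periodic map, so the theorems are unaffected. From now on $|\cdot|$ is the Euclidean norm in these coordinates.

There are smooth periodic functions $\lambda^-<\lambda^+$ such that the vector $(1,v)$ at $q$ is causal exactly when $\lambda^-(q)\le v\le\lambda^+(q)$. Its length is
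$$
F(q,v)=\sqrt{g_q(\partial_x,\partial_x)\,(\lambda^+(q)-v)\,(v-\lambda^-(q))},
$$
which is strictly concave in $v$. Put $\Lambda=\max|\lambda^\pm|$. \emph{We regard causal curves as graphs} $x=\gamma(t)$, so that $|\gamma'|\le\Lambda$, and we write $\hat\gamma(t)=(t,\gamma(t))$.

We identify the direction of $(1,\alpha)$ with the slope $\alpha$. A curve has direction $\alpha$ exactly when $\gamma(t)-\alpha t$ is bounded. The null curves solve $x'=\lambda^\pm(t,x)$, and $m^\pm$ are the rotation numbers of these equations (Proposition \ref{rot}). The solutions of $x'=(1-s)\lambda^-+s\lambda^+$, $0\le s\le1$, starting at $q$ are causal and sweep out the region between the two null curves from $q$. Hence, if $\alpha\in(m^-,m^+)$ and $K$ is compact, the points $z_n^\pm$ of \eqref{eq:b} lie in $J^+(q)$ for all $q\in K$ and all large $n$.

Maximizers are geodesics (Proposition \ref{gh}). As graphs, causal geodesics solve a smooth periodic equation $\gamma''=\Phi(t,\gamma,\gamma')$. They keep their causal character, so they extend to all $t\in\R$, and two of them that share an arc coincide. Since $|\gamma'|\le\Lambda$, continuous dependence on initial data gives the following.
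\begin{itemize}
\item[(C)] A sequence of causal geodesics with bounded initial points has a subsequence converging in $C^1_{\rm loc}$. A limit of maximizers is a maximizer, because $d$ is continuous.
\end{itemize}

\begin{Lem}[Morse]\label{morse}
If two maximizers meet at times $t_0<t_1$, and one of them is a maximizer beyond $t_1$, then they lie on the same geodesic.
\end{Lem}

\begin{proof}
Follow the other curve on $[t_0,t_1]$ and this one after $t_1$. The result is a maximizer, hence a geodesic, and it shares an arc with both.
\end{proof}

The next lemma is the basis of the paper. Fix $h=(r,k)\in\Z^2$ with $r\ge1$. For a causal curve $\sigma$ on $[t_0,t_1]$ put
$$
\Delta(\sigma)=\sigma(t_1)-\sigma(t_0)-\tfrac kr(t_1-t_0),\qquad D=\Lambda r+|k|.
$$

\begin{Lem}[Exchange lemma]\label{exchange}
Let $\sigma$ be a maximizer on $[t_0,t_1]$. If $\Delta(\sigma)\ge D+1$, then $\sigma(t+r)>\sigma(t)+k$ for all $t\in[t_0,t_1-r]$. If $\Delta(\sigma)\le-D-1$, then $\sigma(t+r)<\sigma(t)+k$ for all such $t$.
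\end{Lem}

\begin{proof}
By symmetry we treat the first case. A causal curve $\eta$ with $\eta(t+r)\le\eta(t)+k$ throughout has $\Delta(\eta)\le D$, as one sees by dividing its domain into intervals of length $r$ and a remainder. So if the assertion fails, there is an $s$ with $\sigma(s+r)=\sigma(s)+k$. The arc $\sigma|_{[s,s+r]}$ projects to a loop in the class $h$. We shall exchange it for a longest such loop.

The set $\{z:z+h\in J^+(z)\}$ is nonempty, closed and periodic, so $d(z,z+h)$ attains a maximum $T$ on it. Take a maximizer of length $T$ from some $z$ to $z+h$, and extend it to $\Gamma:\R\to\R$ by $\Gamma(t+r)=\Gamma(t)+k$. Each arc of $\Gamma$ of duration $r$ has length $T$ and is therefore a maximizer. Hence $\Gamma$ is a geodesic. Also $\Delta(\Gamma|_{[t_0,t_1]})\le D$.

Cut the loop out of $\sigma$ by setting
$$
\sigma_1(t)=\sigma(t)\ \text{ on }[t_0,s],\qquad \sigma_1(t)=\sigma(t+r)-k\ \text{ on }[s,t_1-r].
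$$
Then $L^g(\sigma_1)\ge L^g(\sigma)-T$. Over $[t_0,t_1-r]$ the function $\sigma_1-\Gamma$ increases by $\Delta(\sigma)-\Delta(\Gamma|_{[t_0,t_1]})\ge1$, so it takes an integer value $j$ at some time $\tau$. Insert one period of $\Gamma+j$ there:
$$
\sigma_2(t)=\begin{cases}\sigma_1(t),&t_0\le t\le\tau,\\ \Gamma(t)+j,&\tau\le t\le\tau+r,\\ \sigma_1(t-r)+k,&\tau+r\le t\le t_1.\end{cases}
$$
This causal curve has the same ends as $\sigma$ and length $L^g(\sigma_1)+T\ge L^g(\sigma)$. It is thus a maximizer, hence a geodesic. It shares an arc with $\Gamma+j$, so it equals $\Gamma+j$ on $[t_0,t_1]$. Then $\Delta(\sigma)=\Delta(\sigma_2)\le D$, a contradiction.
\end{proof}

\section{Extremal rays with a given timelike direction}

Fix $\alpha\in(m^-,m^+)$, and let $z_n^\pm$ be as in \eqref{eq:b}.

\begin{Pro}\label{rays}
From every $q\in\R^2$ start rays $\gamma_q^-,\gamma_q^+\in\Ra$ with the following properties.
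\begin{enumerate}
\item Every $\gamma\in\Ra$ starting at $q$ satisfies $\gamma_q^-\le\gamma\le\gamma_q^+$.
\item Any maximizers from $q$ to $z_n^\pm$ converge to $\gamma_q^\pm$ in $C^1_{\rm loc}$.
\item For integers $r\ge1$ and $k$, and all $t$ in the domain of $\gamma_q^\pm$,
\begin{align*}
\gamma_q^\pm(t+r)-\gamma_q^\pm(t)&\ge k&&\text{if }k<r\alpha,\\
\gamma_q^\pm(t+r)-\gamma_q^\pm(t)&\le k&&\text{if }k>r\alpha,\\
\gamma_q^-(t+r)-\gamma_q^-(t)\le k&\le\gamma_q^+(t+r)-\gamma_q^+(t)&&\text{if }k=r\alpha.
\end{align*}
\end{enumerate}
Moreover, for each compact $K$ there is $\varepsilon>0$ such that, for all large $n$, every maximizer from a point $q\in K$ to $z_n^\pm$ has initial slope $v$ with $F(q,v)\ge\varepsilon$.
\end{Pro}

\begin{proof}
We treat the sign $+$; the other is symmetric. Let $q_j\to q$ and $n_j\to\infty$, and let $\sigma_j$ be a maximizer from $q_j$ to $z_{n_j}^+$. By (C), a subsequence converges to a causal ray $\gamma$ from $q$. For fixed $(r,k)$,
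$$
\Delta(\sigma_j)=(\alpha-k/r)\,n_j+\sqrt{n_j}+O(1).
$$
This tends to $+\infty$ if $k\le r\alpha$, and to $-\infty$ otherwise. By Lemma \ref{exchange}, $\gamma$ satisfies the inequalities claimed for $\gamma_q^+$ in (3). In particular
\begin{equation}\label{dev}
|\gamma(t+r)-\gamma(t)-r\alpha|\le1\qquad\text{for all integers }r\ge1,
\end{equation}
so $\gamma$ has direction $\alpha$. Since $\alpha\neq m^\pm$, the geodesic $\gamma$ is not null, and thus $\gamma\in\Ra$. This also proves the last assertion, since a sequence of counterexamples would have a null limit.

Now take $q_j=q$, and let $\eta\in\Ra$ start at $q$. For large $j$ we have $\sigma_j(n_j)=\alpha n_j+\sqrt{n_j}>\eta(n_j)$. By Lemma \ref{morse}, $\sigma_j$ and $\eta$ meet only at $q$. Hence $\sigma_j\ge\eta$, and $\gamma\ge\eta$. So $\gamma$ is the highest ray of $\Ra$ from $q$, and it does not depend on the subsequence. Call it $\gamma_q^+$.
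\end{proof}

Let $v^\pm(q)$ be the initial slope of $\gamma_q^\pm$ and $V^\pm(q)$ its initial unit tangent vector. By (1), $\gamma_{q+h}^\pm$ is the translate of $\gamma_q^\pm$ by $h\in\Z^2$. Hence \emph{$v^\pm$ and $V^\pm$ are $\Z^2$-periodic}, and $v^-\le v^+$.

\begin{Cor}\label{uniform}
There is $\varepsilon_\alpha>0$ such that $F(\hat\gamma,\gamma')\ge\varepsilon_\alpha$ along every $\gamma\in\Ra$. In particular these rays are future complete.
\end{Cor}

\begin{proof}
Proposition \ref{rays} with $K=[0,1]^2$ and periodicity give $F(q,v^\pm(q))\ge\varepsilon_\alpha$ for all $q$. Each tail of $\gamma$ is in $\Ra$, so the slope of $\gamma$ at any of its points $q$ lies in $[v^-(q),v^+(q)]$. Now use the concavity of $F$.
\end{proof}

\begin{Pro}\label{narrow}
If $\alpha$ is irrational, then $\liminf_{t\to\infty}\big(\gamma_q^+(t)-\gamma_q^-(t)\big)=0$ for every $q$.
\end{Pro}

\begin{proof}
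For $h=(r,k)\in\Z^2$ put $\theta(h)=k-r\alpha$. We claim that for every $q=(t_0,x_0)$,
\begin{equation}\label{order}
\theta(h)>0\quad\Longrightarrow\quad\gamma_q^+(t)\le\gamma_{q+h}^-(t)\ \text{ for all large }t.
\end{equation}
As $\alpha$ is irrational, there are $h'=(r',k')$ with $r'$ arbitrarily large and $0<\theta(h')<\theta(h)$. Proposition \ref{rays}(3), applied to $h'$ and to $h'-h$, gives
$$
\gamma_q^+(t_0+r')\le x_0+k'\le\gamma_{q+h}^-(t_0+r').
$$
By Lemma \ref{morse} the two rays meet at most once or lie on one geodesic. This proves \eqref{order}.

Given $N$, choose $h_i=(r_i,k_i)\in\Z^2$ with $h_0=0$, $h_N=(0,1)$ and $\theta(h_0)<\dots<\theta(h_N)$. Put $\rho=\gamma_q^+-\gamma_q^-\ge0$. For large $t$, \eqref{order} yields
$$
\sum_{i=0}^{N-1}\rho(t-r_i)=\sum_{i=0}^{N-1}\big(\gamma_{q+h_i}^+-\gamma_{q+h_i}^-\big)(t)\le\sum_{i=0}^{N-1}\big(\gamma_{q+h_{i+1}}^--\gamma_{q+h_i}^-\big)(t)=1.
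$$
Hence $\liminf\rho\le1/N$ for every $N$.
\end{proof}

\section{Two Lorentzian horofunctions on $(\R^2,g)$}

All the regularity we need comes from the first variation formula.

\begin{Lem}\label{support}
For each $\varepsilon>0$ there are $\delta,C>0$ with the following property. Let $\sigma$ be a timelike geodesic on $[t_0,t_0+1]$ from $q$ to $p$, with $F(q,\sigma'(t_0))\ge\varepsilon$ and unit tangent $V$ at $q$. Then for $|w|\le\delta$ we have $p\in J^+(q+w)$ and
$$
d(q+w,p)\ge L^g(\sigma)+g(V,w)-C|w|^2.
$$
\end{Lem}

\begin{proof}
Modulo $\Z^2$, the initial data of these geodesics form a compact set. So there is $\delta>0$ such that the curves $s\mapsto\hat\sigma(t_0+s)+(1-s)w$, $0\le s\le1$, are timelike for $|w|\le\delta$. They join $q+w$ to $p$, and their length is a smooth function of $w$ and the initial data. By the first variation formula, its differential in $w$ at $w=0$ is $g(V,\cdot)$. Apply Taylor's formula.
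\end{proof}

Call $b:\R^2\to\R$ \emph{dominated} if $b(q')-b(q)\ge d(q,q')$ whenever $q'\in J^+(q)$. A curve calibrated by a dominated function is a maximizer. Suppose that a dominated $b$ calibrates a timelike ray with initial point $q$ and initial unit tangent $V$. Let $p$ be the point reached by the ray after one unit of $t$. Then $b(q+w)\le b(p)-d(q+w,p)$, and Lemma \ref{support} gives
\begin{equation}\label{upper}
b(q+w)\le b(q)-g(V,w)+C|w|^2\qquad(|w|\le\delta).
\end{equation}
In particular $-V\in\nabla^+b(q)$. For rays in $\Ra$ the constants are uniform, by Corollary \ref{uniform}.

\begin{Pro}\label{horo}
The limits $b^\pm$ in \eqref{eq:b} exist locally uniformly. The function $b^\pm$ is dominated, calibrates $\gamma_q^\pm$ for every $q$, and satisfies $\nabla b^\pm=-V^\pm$ wherever it is differentiable. It is the sum of a linear function $c^\pm$ and a periodic Lipschitz function.
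\end{Pro}

\begin{proof}
We treat the sign $+$. Put $u_n=d(0,z_n^+)-d(\cdot,z_n^+)$, and let $K$ be a closed ball containing $0$. For $q\in K$ and large $n$, apply Lemma \ref{support} to the first unit of time of a maximizer from $q$ to $z_n^+$. With the reverse triangle inequality it gives
$$
u_n(q+w)-u_n(q)\le-g(V,w)+C|w|^2\le C'|w|\qquad(|w|\le\delta).
$$
By the last assertion of Proposition \ref{rays}, the constants do not depend on $q\in K$ or on large $n$. So the $u_n$ are eventually equi-Lipschitz on each ball, and $u_n(0)=0$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging locally uniformly to a locally Lipschitz function $b$.

If $q'\in J^+(q)$ and $n$ is large, then $u_n(q')-u_n(q)\ge d(q,q')$. Equality holds when $q'$ lies on a maximizer from $q$ to $z_n^+$. Passing to the limit and using Proposition \ref{rays}(2), we see that $b$ is dominated and calibrates each $\gamma_q^+$. By \eqref{upper}, $\nabla b=-V^+$ wherever $b$ is differentiable, hence almost everywhere. Together with $b(0)=0$ this determines $b$, so the whole sequence converges. Since $V^+$ is periodic, $b(\cdot+h)-b$ is a constant for each $h\in\Z^2$. This constant is additive in $h$, which gives the last statement.
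\end{proof}

Thus $db^\pm$ descends to a bounded, weakly closed form $\omega^\pm$ on $\T^2$, with cohomology class $c^\pm$. Almost everywhere $\partial_xb^\pm=-g(V^\pm,\partial_x)=F_v(q,v^\pm(q))$, and therefore
\begin{equation}\label{P}
P^\pm:=c^\pm(0,1)=\int_{[0,1]^2}F_v(q,v^\pm(q))\,dq.
\end{equation}

\section{Proof of the main results}

We show that both $b^+$ and $b^-$ satisfy Theorem \ref{main1}. The irrational case of Theorem \ref{main2} then follows from Proposition \ref{narrow}, and the rational case from \eqref{P}.

\begin{proof}[Proof of Theorem \ref{main1}]
Take $b_\alpha=b=b^+$ and $\omega_\alpha=\omega^+$. The argument for $b^-$ is the same.

\emph{Item (2).} The function $b$ is Lipschitz by Proposition \ref{horo}. By \eqref{upper} for the rays $\gamma_q^+$, the function $b-C|\cdot|^2$ has a local affine upper support at every point. It is therefore concave (Proposition \ref{sc}).

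\emph{Item (4).} Let $\zeta$ be a calibrated timelike ray, and $q$ a point of $\zeta$ other than the initial one. Follow $\zeta$ up to $q$ and continue with any calibrated ray from $q$. The resulting curve is calibrated, hence a maximizer, hence a geodesic. Therefore
\begin{equation}\label{tail}
\text{the tail of $\zeta$ is the only calibrated ray from $q$, and so it equals $\gamma_q^+$.}
\end{equation}
In particular $\zeta\in\Ra$.

\emph{Item (3).} Let $S(q)$ be the set of vectors $-V$, where $V$ is the initial unit tangent of a calibrated timelike ray from $q$. By \eqref{upper}, $S(q)\subset\nabla^+b(q)$. Suppose that $b$ is differentiable at $q_j\to q$ and that $\nabla b(q_j)=-V^+(q_j)$ converges to $-V$. Then $\gamma_{q_j}^+$ converges to a calibrated ray from $q$ with unit tangent $V$, so $-V\in S(q)$. By Proposition \ref{sc},
\begin{equation}\label{hull}
\nabla^+b(q)=\operatorname{co}S(q),
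\end{equation}
and $b$ is differentiable at $q$ exactly when $S(q)$ is a single vector, which is then $\nabla b(q)$. With item (4) and \eqref{tail}, this proves (3).

\emph{Item (1).} The past-directed vectors $W$ with $g(W,W)\le-1$ form a convex set containing $S(q)$. By \eqref{hull} this set contains $\nabla^+b(q)$. If $W\in\nabla^-b(q)$, then $b$ is differentiable at $q$, because $\nabla^+b(q)$ is nonempty too. So $W=-V^+(q)$ and $g(W,W)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) Let $\alpha$ be irrational and $b=b^+$. Let $\gamma\in\Ra$ start at $q=(t_0,x_0)$, and write $\eta=\gamma_q^+$. By domination, the defect
$$
e(t)=b(\hat\gamma(t))-b(q)-L^g(\gamma|_{[t_0,t]})
$$
is nonnegative and nondecreasing. By Propositions \ref{rays}(1) and \ref{narrow}, there are $t_j\to\infty$ with $\eta(t_j)-\gamma(t_j)\to0$. Put $p_j=\hat\eta(t_j-1)$. Being continuous and $\Z^2$-invariant, $d$ is uniformly continuous on pairs at bounded distance. Hence
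$$
d(p_j,\hat\gamma(t_j))=d(p_j,\hat\eta(t_j))+o(1)\ge\varepsilon_\alpha+o(1).
$$
For large $j$ we thus have $\hat\gamma(t_j)\in J^+(p_j)$, and
\begin{align*}
L^g(\gamma|_{[t_0,t_j]})=d(q,\hat\gamma(t_j))&\ge d(q,p_j)+d(p_j,\hat\gamma(t_j))\\
&=L^g(\eta|_{[t_0,t_j]})+o(1)=b(\hat\gamma(t_j))-b(q)+o(1).
\end{align*}
The last step uses that $\eta$ is calibrated and $b$ is Lipschitz. So $e(t_j)\to0$, whence $e\equiv0$ and $\gamma$ is calibrated. Thus $\mathfrak C_\alpha=\Ra$.

Let $u$ be any function with the properties in Theorem \ref{main1}. At almost every $q$, both $u$ and $b$ are differentiable. By item (3) for $u$, some ray in $\Ra$ leaves $q$ with tangent $-\nabla u(q)$. This ray is calibrated by $b$, so $\nabla b(q)=\nabla u(q)$. Hence the Lipschitz function $u-b$ is constant.

(2) Let $\alpha=k/r$ in lowest terms, with $r\ge1$. It suffices to show that if $P^+=P^-$, then the periodic lines with direction $\alpha$ foliate $\T^2$.

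Since $v^-\le v^+$ and $F_v$ is strictly decreasing in $v$, the equality $P^+=P^-$ and \eqref{P} force $v^+(q)=v^-(q)$ for almost every $q$. For such $q$ we have $\gamma_q^+=\gamma_q^-$, and Proposition \ref{rays}(3) gives $\gamma_q^+(t+r)=\gamma_q^+(t)+k$. The periodic extension of this ray is calibrated by $b^+$, because integer translations change $b^+$ only by constants. So a calibrated periodic line with direction $\alpha$ passes through almost every point. By (C), one passes through every point; the limits are timelike since $\alpha\ne m^\pm$.

By \eqref{tail}, the calibrated periodic line through a given point is unique, and by (C) it then depends continuously on the point. These lines therefore form a $\Z^2$-invariant foliation of $\R^2$. Finally, any periodic line with direction $\alpha$ meets some leaf, and meets it again one period later. By Lemma \ref{morse} it is that leaf.
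\end{proof}

\section{Differentiability of the stable time separation}

The \emph{stable time separation} is the concave, positively homogeneous function $\mathfrak l$ on the stable time cone that approximates $d$ in the following sense \cite{Su2}: the difference $d(q,q')-\mathfrak l(q'-q)$ is bounded as long as the direction of $q'-q$ stays in a compact subset of $(m^-,m^+)$.

Put $\ell(\beta)=\mathfrak l(1,\beta)$. For every $\gamma\in\mathscr R_\beta$ we have $L^g(\gamma|_{[t_0,t]})/t\to\ell(\beta)$, so $\ell>0$ on $(m^-,m^+)$ by Corollary \ref{uniform}. We now indicate the dependence on the slope by a subscript.

\begin{Lem}\label{deriv}
We have $c_\alpha^\pm(1,\alpha)=\ell(\alpha)$. The right and left derivatives of $\ell$ at $\alpha$ are $P_\alpha^+$ and $P_\alpha^-$, respectively.
\end{Lem}

\begin{proof}
Domination of $b_\alpha^\pm$ along a ray in $\mathscr R_\beta$ gives $c_\alpha^\pm(1,\beta)\ge\ell(\beta)$. Calibration gives equality for $\beta=\alpha$. So $P_\alpha^\pm$ are supergradients of $\ell$ at $\alpha$.

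Fix $q$ and let $\beta\downarrow\alpha$. By Lemma \ref{morse}, of two rays from $q$ the one with the larger asymptotic slope lies above the other. So $v_\beta^+(q)$ decreases to a limit $v\ge v_\alpha^+(q)$. The limit ray satisfies \eqref{dev} and thus belongs to $\Ra$, which forces $v=v_\alpha^+(q)$. By \eqref{P} and monotone convergence, $P_\beta^+\to P_\alpha^+$. On the other hand, supergradients of a concave function at $\beta$ tend to its right derivative at $\alpha$. The left derivative is treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The curve $\mathfrak l^{-1}(1)$ is parametrized by $\beta\mapsto(1,\beta)/\ell(\beta)$. By Lemma \ref{deriv}, its one-sided tangents at $\alpha$ point along $\ell(\alpha)(0,1)-P_\alpha^\pm\cdot(1,\alpha)$. So it is differentiable there if and only if $P_\alpha^+=P_\alpha^-$.

For irrational $\alpha$ this equality follows from Theorem \ref{main2}(1). For $\alpha=k/r$ we saw in Section 6 that it implies the existence of the foliation. Conversely, one period of a periodic line with direction $\alpha$ has length $r\ell(\alpha)=c_\alpha^\pm(r,k)$, which is the increment of $b_\alpha^\pm$ over that period. By domination, the line is calibrated by both $b_\alpha^+$ and $b_\alpha^-$. By \eqref{tail} and its analogue for $b^-_\alpha$, we have $v_\alpha^+=v_\alpha^-$ along it. If such lines foliate the torus, \eqref{P} gives $P_\alpha^+=P_\alpha^-$.
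\end{proof}

\section{Appendix}

Here are the results quoted in Sections 3--6.

\begin{The}[{\cite[Theorem 11]{Su1}}]\label{form}
A class A spacetime carries a smooth closed 1-form whose kernel is spacelike at every point.
\end{The}

\begin{Pro}[\cite{BEE}]\label{gh}
In a globally hyperbolic spacetime the causal relation is closed, and $d$ is finite and continuous. If $q'\in J^+(q)$ and $q''\in J^+(q')$, then $d(q,q'')\ge d(q,q')+d(q',q'')$. Causally related points are joined by a maximizer, and every maximizer is a smooth geodesic up to parametrization.
\end{Pro}

\begin{Pro}[Poincar\'e; see \cite{KH}]\label{rot}
If $\lambda$ is smooth and $\Z^2$-periodic, there is a number $m$ such that $x(t)-x(s)-m(t-s)$ is bounded, uniformly in $s$, $t$ and the solution $x$ of $x'=\lambda(t,x)$.
\end{Pro}

\begin{Pro}[{see \cite[Chapters 2 and 3]{CS}}]\label{sc}
A continuous function on $\R^2$ that has a local affine upper support at every point is concave. A locally semiconcave function $u$ is twice differentiable almost everywhere. The set $\nabla^+u(q)$ is the convex hull of the limits of $\nabla u(q_j)$, taken over sequences of points of differentiability $q_j\to q$. It is a single vector if and only if $u$ is differentiable at $q$.
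\end{Pro}

Local semiconcavity does not depend on the chart. It is equivalent to the condition used in \cite{JC}, which is expressed along the geodesics of an auxiliary Riemannian metric; see \cite[Chapter 10]{Vi}.

\end{document}
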